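# Kinematic Constraints on Bound States of Cosmic Strings: Derivation from the Field Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two colliding cosmic strings can merge into a bound state that ends on a pair of junctions. The kinematic constraint on this process is known from the Nambu-Goto action and has been compared with field theory on the lattice. We derive it from the Abelian-Higgs field equations for every coupling, angle and velocity, with no assumption about radiation. A bound state along the bisector of two equal strings cannot grow faster than the Nambu-Goto rate, and so cannot grow steadily outside the Nambu-Goto region. We also show that the radiated fraction of the energy tends to zero when averaged over the logarithm of time.

## I. INTRODUCTION

In many models cosmic strings can bind. Fundamental and Dirichlet strings combine into $(p,q)$-strings [1], and two vortices of the type-I Abelian-Higgs model can merge into one of higher winding [2,3]. A collision may then leave the strings joined along a growing segment, called a *link* or *zipper*. How often this happens, and where the binding energy goes, affects the evolution of the whole network.

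The standard treatment uses the Nambu-Goto action. Copeland, Kibble and Steer computed the growth rate of the link and found it to be positive only for a restricted range of angles and velocities [4,5]. Their constraint has been extended to $(p,q)$-strings and to strings with currents [6,7], and has been built into network models [8]. The action is not valid near a junction, however, and it contains no radiation.

Field theory has therefore been simulated. Salmi et al. [9] collided type-I Abelian-Higgs strings at two couplings. They found no links outside the predicted region and links in most of it, and they suggested that radiative losses account for the remainder. Bevis and Saffin [10] used a model with two gauge fields. They noted that the attraction between the cores might be expected to speed up the link, or to permit it where it is forbidden. What they observed was growth at the Nambu-Goto rate and only an initial burst of radiation. Superconducting strings were simulated in [11].

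The rigorous results known to us concern other regimes. Nambu-Goto motion has been derived for smooth worldsheets without intersections [12]. Reconnection has been established for slow, nearly parallel strings by an adiabatic approximation [13]. Weak limits of scalar defects have been described under additional hypotheses on the limit [14].

The aim here is to obtain the constraint from the full field equations. We make no attempt to follow the collision itself, and instead determine what the stress-energy tensor can look like long afterwards. We first recall the Nambu-Goto prediction and then set up the model and its large-scale limit.

## II. STRING JUNCTIONS

Let two straight strings of tensions $\mu_1,\mu_2$ lie parallel to the $x^1x^2$-plane, at angles $\pm\alpha$ to the $x^1$-axis. They move along $x^3$ with velocities $\pm v$ and cross at the origin at $t=0$. We take $0<\alpha<\pi/2$ and $0\le v<1$, and put
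$$\gamma=(1-v^2)^{-1/2},\qquad c=\gamma^{-1}\cos\alpha,\qquad c'=\gamma^{-1}\sin\alpha .$$
The light cone of the crossing meets the strings at four kinks, whose velocities are the unit vectors
$$\xi_{1,3}=(\pm c,\pm c',v),\qquad \xi_{2,4}=(\pm c,\mp c',-v).\tag{1}$$
We write $\nu_i$ for the tension of the string that carries the $i$th kink.

For $\mu_1=\mu_2$, the Nambu-Goto solution with an $x$-link of tension $\mu_3$ has junctions at $x^1=\pm\dot s_3t$, where [4]
$$\dot s_3=\frac{2\mu_1c-\mu_3}{2\mu_1-\mu_3c}.\tag{2}$$
The link grows only if
$$\alpha<\arccos\frac{\gamma\mu_3}{2\mu_1}.\tag{3}$$
Links along the other two axes require $c'>\mu_3/2\mu_1$ and $v>\mu_3/2\mu_1$, respectively.

These formulas assume that all the energy stays in five straight segments. In a field theory it could also go into waves, loops, or excitations of the cores.

## III. MODEL AND LARGE-SCALE LIMIT

We use signature $(-,+,+,+)$ and set the vacuum value of the scalar and the gauge boson mass to one:
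$$\mathcal L=-\tfrac12\langle D^\mu\phi,D_\mu\phi\rangle-\tfrac14F^{\mu\nu}F_{\mu\nu}-V,\qquad V=\tfrac{\beta}{8}(1-|\phi|^2)^2 .$$
Here $D_\mu=\partial_\mu-iA_\mu$, $\langle a,b\rangle=\mathrm{Re}\,\bar ab$, and $\beta>0$ is the squared ratio of the scalar and gauge masses. The tensor
$$T_{\mu\nu}=\langle D_\mu\phi,D_\nu\phi\rangle+F_{\mu\lambda}F_\nu{}^\lambda+\eta_{\mu\nu}\mathcal L$$
is conserved. It obeys the dominant energy condition, $T(u,u')\ge0$ for future causal $u,u'$. Hence all its components are bounded by $e=T_{00}$, and no energy enters a backward light cone through its side. We call the last property the energy inequality.

On a plane of constant $t$ and $x^3$, let $e_\perp=\frac12(|D_1\phi|^2+|D_2\phi|^2+F_{12}^2)+V$. Then
$$T_{00}-T_{33}\ge2e_\perp .\tag{4}$$
Let $\mathcal E_n$ be the infimum of $\int e_\perp$ over planar configurations of winding $n$. We require the incoming strings to be vortices of least tension in their classes, $\mu_i=\mathcal E_{n_i}$. For unit winding this is automatic: Murakami has shown that the axially symmetric vortex minimizes the energy among all finite-energy configurations of winding one, for every $\beta>0$ [15].

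*Collisions.* Surround the four half-lines occupied by the strings at $t=0$ with disjoint open cones. A *collision* is a smooth solution for $t\ge0$ whose initial data have two properties:

- In each cone, outside some ball, they are gauge equivalent to those of the corresponding moving vortex, which may be displaced by a fixed distance.
- The energy outside the cones is finite.

Inside the ball the data are arbitrary. One obtains such data from two separated vortices by cutting off their exponential tails and restoring Gauss's law, which is algebraic for $D_0\phi$ where $\phi\ne0$. For global regularity in this model see [16].

*Limits.* Put $T_R(x)=R^2T(Rx)$. By the energy inequality, a ball of radius $R$ contains energy at most $C(1+R+t)$ at time $t$. Every sequence $R\to\infty$ therefore has a subsequence along which $T_R$ converges weakly, as a measure on $t>0$, to a *limit* $\mathcal T$. Limits are conserved and obey the dominant energy condition. Pointwise statements about them refer to their density with respect to the energy measure, and hold almost everywhere.

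We also use *windows* $[t_j,t_j']$ with $t_j\to\infty$ and $t_j'/t_j\to\infty$. An *averaged limit* $\bar T$ is a subsequential limit of
$$\frac1{\log(t_j'/t_j)}\int_{t_j}^{t_j'}T_R\,\frac{dR}{R}.$$
It inherits every linear inequality obeyed by all limits. It is also scale invariant, so it is determined by a measure on the slice $t=1$, where we write $\mathbf y=\mathbf x/t$. We denote by $T^{(0)}$ the Nambu-Goto tensor of the two undisturbed strings.

*Links.* We say that a *link of tension* $\mu_3$ is present if the following holds in some inertial frame, for some $-1<\kappa_-<\kappa_+<1$ and some sequence of windows. For $t$ in the windows and $\kappa_-t<x^1<\kappa_+t$, a disc of radius $o(t)$ about the $x^1$-axis has planar energy at least $\mu_3-o(1)$, uniformly. It is an *$x$-link of speed* $\kappa$ if the frame is that of Sec. II and $\kappa_\pm=\pm\kappa$.

A link that persists for all late times is a special case. Its core may be excited, and anything else may be present. By (4), the averaged limit satisfies
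$$\bar T_{00}-\bar T_{11}\ge2\mu_3\,dt\,dx^1\tag{5}$$
on the sheet swept out by the link.

We need two elementary tools.

*Tangency.* If $H$ is smooth and a conserved tensor measure $\mathcal T$ is given, then $\mathcal T^{\mu\nu}\partial_\mu H=0$ on $\{H=0\}$. To see this, test conservation with $\delta\,\theta(H/\delta)Z_\nu$, where $\theta$ and $Z$ have compact support and $\theta(s)=s$ near zero. As $\delta\to0$ the gradient stays bounded. It tends to $\partial_\mu H\,Z_\nu$ on $\{H=0\}$ and to zero elsewhere.

*Winding.* The two-form $\omega=F+d\langle i\phi,D\phi\rangle$ is closed. Its components are $2\langle iD_\mu\phi,D_\nu\phi\rangle+(1-|\phi|^2)F_{\mu\nu}$, so $|\omega|\le Ce$.

Suppose that a circle of radius at least one has $\oint e_\perp=\epsilon$ small. The one-dimensional Sobolev inequality keeps $|\phi|$ near one on the circle, so the phase has a winding number $n$. On the enclosed disc,
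$$\int e_\perp\ge\mathcal E_n-C\epsilon,\qquad \Big|\int\omega_{12}-2\pi n\Big|\le C\epsilon .\tag{6}$$
For the first bound, let $|\phi|-1$ and the tangential part of $d\arg\phi-A$ fall linearly to zero across an outer collar of unit width. This costs at most $C\epsilon$ and gives a configuration on the whole plane. The second bound is Stokes' theorem. In particular, any growing segment of winding two, encircled by fields close to the vacuum, is a link of tension $\mathcal E_2$.

Now suppose that a limit vanishes on $\mathcal O\times\{r_1<|x_\perp|<r_2\}$, where $\mathcal O$ is open and connected in the $(t,x^3)$-plane. Let $\chi(x_\perp)$ be a cutoff that falls from one to zero strictly inside the annulus. Since $\omega$ is closed, the gradient of the rescaled flux $\int\chi\,\omega_{12}\,d^2x_\perp$ is bounded by the energy in the annulus, which tends to zero in $L^1_{\rm loc}(\mathcal O)$.

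Along a subsequence, then, the flux tends to a constant and the annular energy tends to zero almost everywhere. On each such plane, apply (6) to a circle of small energy in the annulus. The constant must be $2\pi n$ for an integer $n$, and (4) with Fatou's lemma gives
$$\int\chi\,(\mathcal T_{00}-\mathcal T_{33})\,d^2x_\perp\ge2\mathcal E_n\quad\text{on }\mathcal O .\tag{7}$$

## IV. RESULTS

Our main result applies to every collision with $\mu_1=\mu_2$, at any $\beta$.

**(i)** *If an $x$-link of tension $\mu_3$ has speed $\kappa>0$, then (3) holds and $\kappa\le\dot s_3$.*

**(ii)** *If a link of tension $\mu_3\ge\sqrt2\,\mu_1$ is present, with any direction and velocity, then*
$$\mu_3\le2\mu_1\max(c,c',v).$$

Two further statements hold also for unequal tensions.

**(iii)** *For $\epsilon>0$, let $E_\epsilon(t)$ be the energy in $|\mathbf x|\le t$ at distance at least $\epsilon t$ from the tetrahedron with vertices $t\xi_i$. Along any sequence of windows,*
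$$\frac1{\log(t_j'/t_j)}\int_{t_j}^{t_j'}\frac{E_\epsilon(t)}{t}\,\frac{dt}{t}\to0 .$$

**(iv)** *Suppose that an averaged limit is carried, inside the light cone, by a straight link and four straight legs joining its ends to the kinks. Then the legs have the incoming tensions, and the five segments form an exact Nambu-Goto solution with junctions.*

The proof has four steps. We establish two energy conditions for the limits, identify the limits outside the light cone, reduce the interior to a problem in statics, and finally bound the tension of a link.

### Energy conditions

We claim that every limit satisfies, in every inertial frame and for $\vartheta=0,1$,
$$Q(\mathcal T)\equiv\mathcal T_{00}+\mathcal T_{11}+\mathcal T_{22}+\vartheta\,\mathcal T_{33}\ge0 .\tag{8}$$
For $\vartheta=1$ this is the strong energy condition. The fields do not obey it pointwise, and a domain wall would violate it even on average. The idea is that a violation must be spread over at least a membrane, and there is too little energy for that unless the fields are weak.

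Dimension estimates of this kind for divergence-constrained measures are found in [17], and heat-flow entropy is used for them in [18]. We give the version needed here in full. In this step norms, balls and convolutions are those of Euclidean $\mathbb R^4$.

*Tensors of rank at most two.* Let $M^{\mu\nu}$ obey the dominant energy condition and have rank at most two. Its range is spanned by causal vectors and so lies in a timelike plane, with null basis $k=(1,\mathbf a)$, $\bar k=(1,\mathbf b)$. Contracting with $k$ and $\bar k$ shows that $M$ is a non-negative combination of $kk$, $\bar k\bar k$ and $k\bar k+\bar kk$. Each of these has $Q\ge0$, because $1+a_1b_1+a_2b_2+\vartheta a_3b_3\ge0$ for any unit vectors. Hence $Q(M)\ge0$.

*Weak fields.* Let $\varphi_L=L^{-4}\varphi(\cdot/L)$ be a smooth, non-negative mollifier supported in the ball of radius $L\ge1$. Let $\epsilon(x)^2$ be the integral of $e$ over the ball of radius $L$ about $x$. There is an $\epsilon_L>0$ such that
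$$Q(\varphi_L*T)(x)\ge-CL^{-5}\epsilon(x)^2\quad\text{if }\epsilon(x)\le\epsilon_L,\tag{9}$$
with $C$ independent of $L$.

To prove this, choose the Coulomb gauge on the ball with vanishing normal component, so that $\|A\|_{H^1}\le C_L\epsilon$. In four dimensions $H^1\subset L^4$. It follows that, after a constant phase rotation, $\phi=1+a+ib$ with $a,b$ of size $C_L\epsilon$ in $H^1$. Put $W=db-A$. Up to errors $C_L\epsilon^2$ in $L^2$,
$$D\phi=da+iW,\qquad|\phi|^2-1=2a .$$
For small $\epsilon$, the $L^2$ norms of $a$, $da$ and $W$ are thus at most $C\epsilon$.

Write $\varphi$ for the mollifier centred at $x$. The action is stationary under $\delta\phi=\varphi a$, and also under $\delta\phi=i\varphi b$, $\delta A=\varphi A+b\,d\varphi$. The second variation changes $D\phi$ by $i\varphi W$ at leading order and $F$ by $\varphi F-d\varphi\wedge W$. Up to errors $C_L\epsilon^3$, we get
$$\int\varphi\,\Lambda_1=-\int a\,\partial^\mu\varphi\,\partial_\mu a,\qquad\int\varphi\,\Lambda_2=\int F^{\mu\nu}\partial_\mu\varphi\,W_\nu,$$
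where $\Lambda_1=\partial^\mu a\,\partial_\mu a+\beta a^2$ and $\Lambda_2=W^\mu W_\mu+\frac12F^{\mu\nu}F_{\mu\nu}$. Both right-hand sides are bounded by $CL^{-5}\epsilon^2$. To the same accuracy,
$$T_{11}+T_{22}+T_{33}=\sum_i(\partial_ia)^2+W_0^2+\sum_{i<j}F_{ij}^2-\tfrac32\Lambda_1-\tfrac12\Lambda_2 .$$
Since $|T_{33}|\le T_{00}$, the left side is at most $Q(T)$. This proves (9).

*Intermediate scales.* Suppose that (8) fails for the limit along a sequence $R\to\infty$. Then $\int\chi\,Q(\mathcal T)<0$ for a cutoff $0\le\chi\le1$ that is the square of a smooth function, so that $|\nabla\chi|^2\le C\chi$. Fix $L$ and set
$$U^{\mu\nu}=\chi(x/R)\,\varphi_L*T^{\mu\nu},\qquad I=\int U^{00}.$$
For large $R$, the mass $I$ is comparable to $R^2$ and $\int Q(U)\le-2\delta I$. The number $\delta>0$, and the constants $C$ below, do not depend on $L$.

Let $U_s=K_s*U$, where $K_s$ is the heat kernel. Write $\rho=U_s^{00}$, $M=U_s/\rho$, $\ell=\log\rho$ and $N=\log R$. The matrix $M$ stays in the compact set of tensors that obey the dominant energy condition and have $M^{00}=1$. The function $\ell+|x|^2/4s$ is the logarithm of a Laplace transform and is therefore convex. This gives Hamilton's inequality [19],
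$$\nabla^2\ell\ge-\frac1{2s}.\tag{10}$$
With $\mathcal D=\partial_s-\Delta-2\nabla\ell\cdot\nabla$, one checks that
$$\frac{d}{ds}\int\rho f=\int\rho\,\mathcal Df,\qquad\mathcal DM=0,\qquad\mathcal D\ell=-|\nabla\ell|^2 .$$
Gaussian decay justifies all integrations by parts.

Integrating over space-time and over $1\le s\le R^2$, we have
$$\iint\rho|\nabla M|^2\le CR^2,\quad\iint\rho|\nabla\ell|^2\le CR^2N,\quad\iint\rho|M\nabla\ell|^2\le CR^2.\tag{11}$$
The first bound follows from $\mathcal D|M|^2=-2|\nabla M|^2$. The second follows from $\int\rho|\nabla\ell|^2=-\int\rho\Delta\ell\le2I/s$. For the third, use
$$M\nabla\ell=\rho^{-1}\operatorname{div}U_s-\operatorname{div}M .$$
Because $T$ is conserved, $\operatorname{div}U$ contains only the derivative of the cutoff. By Cauchy-Schwarz, $\int|\operatorname{div}U_s|^2/\rho\le\int|\operatorname{div}U|^2/U^{00}\le C$, and the third bound follows from the first.

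Choose a smooth, convex, non-increasing function $g$ that vanishes exactly on $[-\delta,\infty)$. Choose a smooth non-increasing $\psi$ equal to one below $-1/3$ and to zero above $-1/4$. Define
$$\Phi(s)=\int\rho\,g(Q(M))\,\psi\!\left(\frac{\ell+\frac34\log s}{N}\right).$$
Put $h=-g\psi'\ge0$. Dropping the non-positive term containing $g''$, we find
$$\Phi'\le\frac1N\int\rho h\Big(|\nabla\ell|^2-\frac3{4s}\Big)+\frac{C}{N}\,\mathcal R,\qquad\mathcal R=\int\rho|\nabla\ell|\Big(|\nabla M|+\frac{|\nabla\ell|}N\Big).$$

Where $h\neq0$ we have $Q(M)\le-\delta$, so $M$ has rank at least three. By compactness there is a $\tau>0$ such that the positive matrix $P=\tau^2(\tau^2+M^2)^{-1}$ has trace at most $3/2$ there. Moreover,
$$|\nabla\ell|^2\le\nabla\ell\cdot P\nabla\ell+\tau^{-2}|M\nabla\ell|^2 .$$
Integrating by parts and using (10),
$$\int\rho h\,\nabla\ell\cdot P\nabla\ell\le-\int\rho h\,P:\nabla^2\ell+C\mathcal R\le\frac3{4s}\int\rho h+C\mathcal R .$$
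The terms in $3/4s$ cancel. Then (11) and Cauchy-Schwarz give
$$\Phi(R^2)-\Phi(1)\le CR^2N^{-1/2}.\tag{12}$$

At $s=R^2$ we have $\rho\le CR^{-2}$. The argument of $\psi$ is at most $-\frac12+o(1)$, so $\psi=1$. Jensen's inequality gives $\Phi(R^2)\ge g(-2\delta)I$.

At $s=1$ the integrand is supported in $\Omega=\{\rho\le R^{-1/4}\}$. Writing $Q_-$ for the negative part,
$$\Phi(1)\le C\int Q(U)_-\,(K_1*1_\Omega).$$
By (9), points with $\epsilon(x)\le\epsilon_L$ contribute at most $CR^2/L$. Points with $\chi(x/R)<R^{-1/8}$ contribute $o(R^2)$.

At any other point $x$, the ball of radius $2L$ contains $U^{00}$-mass at least $\frac12R^{-1/8}\epsilon_L^2$. Then $\rho>R^{-1/4}$ out to a distance of order $\sqrt N$ from $x$, and $K_1*1_\Omega(x)\to0$ uniformly. Hence $\Phi(1)\le CR^2/L+o(R^2)$. For large $L$ this contradicts (12), and (8) is proved.

### Outside the light cone

We next show that $T_R\to T^{(0)}$ in $|\mathbf x|>t$. The argument is a limiting form of the energy estimates of [12].

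For small $\lambda$ the convergence holds in $0<t<\lambda|\mathbf x|$. Near the strings the solution is the exact vortex, by finite propagation speed. Elsewhere the limit vanishes by the energy inequality. Let $\lambda_*$ be the supremum of such $\lambda$, and suppose that $\lambda_*<1$. By scale invariance and compactness, it is enough to extend the convergence to a neighbourhood of each point $p$ of the spacelike surface $t=\lambda_*|\mathbf x|$. If $p$ is not on a worldsheet, the energy inequality does this.

If $p$ is on a worldsheet, pass to the rest frame of that string, with the string along $x^3$. The surface cuts the worldsheet in a spacelike curve. By the energy inequality, near $p$ every limit equals $T^{(0)}$ outside the causal future of this curve. It therefore vanishes on an annulus around the string, for $(t,x^3)$ in a sufficiently small neighbourhood $\mathcal O$ of $p$.

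The winding in (7) is constant along the worldsheet, so it is that of the incoming string. Define, for $A,B\in\{0,3\}$,
$$\Theta_{AB}=\int\chi\,(\mathcal T-T^{(0)})_{AB}\,d^2x_\perp ,$$
and let $k,\bar k=\partial_t\pm\partial_3$. The tensor $\Theta$ is conserved in two dimensions. The components $\Theta(k,k)$ and $\Theta(\bar k,\bar k)$ are non-negative, and so is $\Theta(k,\bar k)$ by (7). Thus $\Theta$ obeys the dominant energy condition. It vanishes below the curve, and hence near $p$.

It follows that $\mathcal T(k,k)=\mathcal T(\bar k,\bar k)=0$ near $p$. By the dominant energy condition, $k$ and $\bar k$ are then eigenvectors of $\mathcal T$, so $\mathcal T^{0i}=0$ and $\mathcal T^{33}=-\mathcal T^{00}$. The energy density is therefore static and equal to that of $T^{(0)}$. Tangency removes the transverse stresses. So $\mathcal T=T^{(0)}$ near $p$, and $\lambda_*=1$.

### Inside the light cone

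Fix an averaged limit, and let $\mathbb B$ be the open unit ball of the slice $t=1$, on which $x=(1,\mathbf y)$. The tensor $\bar T-T^{(0)}$ is conserved, scale invariant and supported in the closed light cone. Test it with a function of $t$ times a field $X$ that is homogeneous of degree $-1$ and smooth near the cone. The derivative of the function of $t$ integrates to zero, which leaves
$$\int_{\overline{\mathbb B}}\bar T^{\mu\nu}\partial_\mu X_\nu=\int_{\overline{\mathbb B}}T^{(0)\mu\nu}\partial_\mu X_\nu .\tag{13}$$

On the unit sphere, tangency gives $\bar T^{\mu\nu}x_\nu=0$. The image of any causal vector under $\bar T$ is then causal and orthogonal to the null vector $x$, hence parallel to it. The part of $\bar T$ on the sphere is therefore $m\,x^\mu x^\nu$, for a measure $m\ge0$.

Put $S=2\bar T-\eta\operatorname{tr}\bar T$. By (8), $S(u,u)\ge0$ for timelike $u$. Take $X=x/w$, with $w=(1+\delta)t^2-|\mathbf x|^2$ and $\delta>0$. At $t=1$,
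$$\bar T^{\mu\nu}\partial_\mu X_\nu=\frac{S(x,\,x+\delta\,\partial_t)}{w^2}.$$
For a Nambu-Goto string, $S$ is proportional to the projection normal to the worldsheet. The incoming worldsheets contain the vector $x$, so the right side of (13) vanishes. The layer on the sphere also has $S(x,\cdot)=0$. Completing the square gives
$$\int_{\mathbb B}\frac{S(x+\frac\delta2\partial_t,\;x+\frac\delta2\partial_t)}{w^2}=\frac14\int_{\mathbb B}\frac{\delta^2}{w^2}\,S(\partial_t,\partial_t).$$
As $\delta\to0$ the right side tends to zero by dominated convergence. The left integrand is non-negative, so Fatou's lemma gives
$$S(x,x)=0\quad\text{in }\mathbb B .\tag{14}$$

Since $x$ is an interior minimum of $S(u,u)$ over timelike vectors, $S(x,\cdot)=0$. An observer at $\mathbf y$ moving with velocity $\mathbf y$ thus sees no energy flux, and sees an energy density equal to $-(p_1+p_2+p_3)$, where the $p_A$ are the principal pressures. Condition (8) with $\vartheta=0$ now says that each $p_A\le0$. At every point, $\bar T$ is therefore a sum of three string tensors, of tensions $-p_A$, whose worldsheets contain $x$.

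One such string, with direction $\mathbf d$ and energy density $\varrho$, has transverse velocity $\mathbf u=\mathbf y-(\mathbf y\cdot\mathbf d)\mathbf d$. Its components are
$$T^{00}=\varrho,\qquad T^{0i}=\varrho u^i,\qquad T^{ij}=\varrho\,[u^iu^j-(1-|\mathbf u|^2)d^id^j].$$
Let $\Sigma$ be the sum of the matrices $\varrho\,\mathbf d\,\mathbf d$. It is a positive semidefinite matrix-valued measure on $\mathbb B$, with $\operatorname{tr}\Sigma=\bar T^{00}$ and
$$J^i\equiv\bar T^{0i}-y^i\bar T^{00}=-(\Sigma\mathbf y)^i,$$
$$\sigma^{ij}\equiv\bar T^{ij}-y^i\bar T^{0j}-y^j\bar T^{0i}+y^iy^j\bar T^{00}=-(1-|\mathbf y|^2)\Sigma^{ij}.$$
The layer on the sphere has $\mathbf J=0$ and $\sigma=0$.

Any smooth field $\mathbf Y$ that is radial on the sphere can be written as $f\mathbf y+(1-|\mathbf y|^2)\mathbf Z$, with smooth $f$ and $\mathbf Z$. Use (13) with $X_0=(\mathbf y\cdot\mathbf Z-f)/t$ and $X_i=-Z_i/t$. The integrand is
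$$f\,\bar T^{00}-\mathbf J\cdot\nabla f-\sigma:\nabla\mathbf Z+2\mathbf J\cdot\mathbf Z ,$$
which equals $\Sigma:\nabla\mathbf Y$ in $\mathbb B$. For $T^{(0)}$ this is a total derivative along each of two chords. We obtain
$$\int_{\mathbb B}\Sigma:\nabla\mathbf Y+\int\mathbf y\cdot\mathbf Y\,dm=\sum_{i=1}^4\nu_i\,\xi_i\cdot\mathbf Y(\xi_i).\tag{15}$$
This is the equilibrium equation of a web of wires under tension, hung from four points. As in the theory of such webs [20], we test it with fields whose symmetric gradient is non-negative.

Let $\Psi\ge0$ be smooth and convex, and let $G$ be smooth, concave, and zero on the sphere. The field $\mathbf Y=G\nabla\Psi-\Psi\nabla G$ is radial on the sphere, and its symmetric gradient is
$$G\,\nabla^2\Psi-\Psi\,\nabla^2G\ge0 .\tag{16}$$
Take $G=1-|\mathbf y|^2$, and let $\Psi$ be positive exactly on an open half-space that contains no $\xi_i$. The right side of (15) vanishes, while the left side is at least $2\int\Psi\operatorname{tr}\Sigma+2\int\Psi\,dm$. So $\bar T$ is supported, within $\overline{\mathbb B}$, in the convex hull of the $\xi_i$. The set on which $E_\epsilon$ is measured is compact and disjoint from this hull, and (iii) follows.

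In particular $m$ is carried by the four kinks. To see that it vanishes, work in the rest frame of an incoming string, with the kink on $t=x^3$, and put $x^\pm=t\pm x^3$. For small $|x^-|$ and $1<x^+<2$, an annulus around the string lies outside the light cone. Thus (7) applies, and the tensor $\Theta$ built from $\bar T$ again has non-negative null components. It vanishes for $x^-<0$ and satisfies
$$\partial_-\Theta(k,\bar k)+\partial_+\Theta(\bar k,\bar k)=0 .$$
Test this with a non-increasing cutoff in $x^-$ that concentrates at zero. The first term has a sign, so the weight of $\Theta(\bar k,\bar k)$ on the line $x^-=0$ cannot increase with $x^+$. By scale invariance that weight is proportional to $m(\{\xi_i\})\,x^+$. Hence $m=0$.

### The tension of a link

Suppose that a link is present. The relation (5) is invariant under boosts along the link, and the preceding step is Lorentz covariant. We may therefore work in a frame in which the link is at rest, with direction $\mathbf d$, and has $\mathbf y=0$ as an interior point. The $\xi_i$ now denote the kink velocities in this frame.

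By tangency, the restriction of $\Sigma$ to the link is a multiple of $\mathbf d\,\mathbf d$, and there $\bar T_{00}=-\bar T_{11}=\Sigma_{11}$. By (5), $\Sigma\ge\mu_3\,\mathbf d\,\mathbf d$ per unit length along the link.

Let $\Psi\ge0$ be convex and positively homogeneous of degree one. In (15) and (16), use a mollification of $\Psi$, and take $G=1-|\mathbf y|$ rounded off concavely inside $|\mathbf y|<\epsilon$. Keep only the contribution of the part of the link with $|\mathbf y|<\epsilon$, where $G\ge1-\epsilon$. The slope of $\Psi$ along the link jumps by $\Psi(\mathbf d)+\Psi(-\mathbf d)$ at the origin. Removing the mollification and then letting $\epsilon\to0$, we find
$$\mu_3\,[\Psi(\mathbf d)+\Psi(-\mathbf d)]\le\sum_{i=1}^4\nu_i\,\Psi(\xi_i).\tag{17}$$

For (i), take $\Psi=\max(\mathbf d\cdot\mathbf y,0)$ in the frame moving along $x^1$ with any speed $0\le u<\kappa$. The kinks $\xi_3,\xi_4$ move backwards and do not contribute. The addition of velocities gives
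$$\mu_3\le2\mu_1\,\frac{\max(c-u,0)}{1-cu}.$$
For $u>0$ this implies $\mu_3<2\mu_1c$, which is (3). Solving for $u$ gives $u\le\dot s_3$, and letting $u\to\kappa$ proves (i).

For (ii), take $\Psi=\max(0,\mathbf p\cdot\mathbf y,\mathbf p'\cdot\mathbf y)$ with arbitrary $\mathbf p,\mathbf p'$. The left side of (17) is at least $\mu_3(\mathbf p-\mathbf p')\cdot\mathbf d$. The right side is the support function of the compact convex set of pairs
$$\Big(\sum_is_i\xi_i,\ \sum_is_i'\xi_i\Big),\qquad s_i,s_i'\ge0,\quad s_i+s_i'\le\mu_1 .$$
This set therefore contains $(\mu_3\mathbf d,-\mu_3\mathbf d)$.

With $f_i=s_i+s_i'\le\mu_1$, the four forces $f_i\xi_i$ sum to zero. Those with $\xi_i\cdot\mathbf d>0$ have a resultant $f\mathbf d'$, where $|\mathbf d'|=1$ and $f\ge\mu_3$. The others have the opposite resultant. Since $\mu_3>\mu_1$, each group has exactly two members. For the members $i,j$ of either group, the law of cosines gives
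$$\pm\,\xi_j\cdot\mathbf d'=\frac{f^2+f_j^2-f_i^2}{2ff_j}\ge\frac{f^2+f_j^2-\mu_1^2}{2ff_j}\ge\frac{f}{2\mu_1},$$
with the sign of the group. The last step is equivalent to $(\mu_1-f_j)(f^2-\mu_1^2-\mu_1f_j)\ge0$, which holds because $f^2\ge2\mu_1^2$.

The chords joining the two pairs of kinks thus lie in the regions $\pm\mathbf y\cdot\mathbf d'\ge\mu_3/2\mu_1$. Any two velocities, one on each chord, have relative rapidity at least $2\operatorname{artanh}(\mu_3/2\mu_1)$. This statement is Lorentz invariant. In the frame of (1), the midpoints of the two chords are $\pm(c,0,0)$, $\pm(0,c',0)$ or $\pm(0,0,v)$, according to the pairing. This proves (ii).

Finally, consider the five segments of (iv), with arbitrary incoming tensions. By tangency and (15), each carries $\Sigma=\varrho\,\mathbf d\,\mathbf d$ with $\varrho$ constant, so each is a uniform Nambu-Goto string. For a leg of transverse velocity $\mathbf u$, directed towards its kink, $\mathbf d\cdot\xi_i=\sqrt{1-|\mathbf u|^2}$. Equation (15) with $m=0$ then says that its tension $\varrho\sqrt{1-|\mathbf u|^2}$ equals $\nu_i$.

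Conservation of $\bar T$ at the two vertices is the balance of energy and momentum imposed in [4,5]. This proves (iv). In this case the growth rates and constraints of [4,5] hold exactly, for unequal tensions as well.

## V. DISCUSSION

We have shown that the Nambu-Goto constraint is an exact necessary condition in the Abelian-Higgs model. The absence of links outside the region (3), seen at two couplings in [9], holds for steadily growing $x$-links at all couplings and for arbitrary local initial disturbances. The attraction between the cores can neither enlarge this region nor make a link outrun (2). The Nambu-Goto solution saturates (17), so the bound cannot be lowered on the basis of conservation and the energy conditions alone.

Statement (ii) removes the assumption that the link lies along the bisector. Its three alternatives are the three Nambu-Goto conditions of Sec. II, with their boundaries included. The tension ratios $1.88$ and $1.77$ reported in [9] both exceed $\sqrt2$. For links of these tensions, with $\alpha\le\pi/4$ and $v<\mu_3/2\mu_1$, no steadily growing link of any orientation is possible beyond the curve (3).

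Radiation plays a smaller role than one might expect. Particles, waves, and strings moving relative to the uniform expansion all have $S(x,x)>0$. By (14) and (iii), they carry no finite fraction of the averaged energy, so the binding energy cannot be radiated at a steady rate. This agrees with what was seen in the two-field model of [10].

The band at large angles in which [9] found no link therefore cannot come from a modified late-time junction condition. It reflects which outcome the collision selects, and there a finite loss of energy may still matter. Intercommutation, double intercommutation and link formation all give webs that satisfy (15). In the hyperbolic geometry of velocity space these are networks of geodesics with the same four ends, much like the expanding networks of curvature flow [21].

Several questions remain open. We have not proved that a link forms whenever (3) holds, nor constructed a solution of the field equations with a permanent link. Our statements concern averages over many e-foldings of time and come with no rate. They do not exclude transient links, links of length $o(t)$, or rare bursts of radiation. For incoming windings above one we have assumed that the vortices have least tension in their classes. Deciding which web is selected will require control of the collision region itself.
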